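# A Finite Multiverse Outside of the Swampland

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Multiverse that needs neither de Sitter minima nor eternal inflation. Its potential obeys the refined de Sitter conjecture at every point of a field space of sub-Planckian diameter. One Hubble patch inflates for 185 $e$-folds and populates a landscape that scans the cosmological constant and the Higgs mass down from $10^{15}$ GeV. The same inflaton produces the observed density perturbations. The new ingredient is a pair of fields on a saddle that rotates as the inflaton rolls, so that it is stable during slow roll and unstable afterwards. The number of $e$-folds is close to a model-independent minimum. The same counting shows that trans-Planckian censorship limits any Multiverse of this kind to scales below about 10 TeV.

## I. Introduction

Weinberg's explanation of the cosmological constant (CC) [1] requires that many values of it are realized in different regions of space. The usual way to achieve this combines de Sitter (dS) minima with eternal inflation. Both ingredients have been questioned in the Swampland program [2–5].

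D'Agnolo, Mangini, Rigo and Wang [6] showed that either ingredient can be dropped if the other is kept. Their main construction has no dS minima and respects the distance and refined dS conjectures. It relies on exponentially rare upward transitions during eternal inflation, and it needs a second inflationary sector to explain the Cosmic Microwave Background (CMB). Their finite Multiverse takes about 100 $e$-folds, but has dS minima and does not come with a model of inflation. The earlier finite Multiverse of Bloch, Csáki, Geller and Volansky [7] also uses metastable states of positive energy, and explains the CC only up to the TeV scale.

Here we drop both ingredients at once, in one explicit model. Our results are the following:

- Two extra fields turn any scalar potential into one that satisfies the refined dS conjecture everywhere. Slow-roll inflation survives, with a correction below one percent to its power spectrum.
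- The resulting model populates $2^{460}$ vacua from a single Hubble patch, with no tunneling and no eternal inflation. With probability above 98% it contains a region larger than our observable Universe with the observed CC and weak scale.
- This takes 185 $e$-folds, including the last 60. No model with the same prior can use fewer than about 162.

We discuss related work at the end of each physics Section.

Section II describes the scenario and our assumptions. Section III introduces the rotating saddle and the inflaton. We build the landscape in Section IV and populate it in Section V. In Section VI we show that inflation ends everywhere. Section VII contains the lower bound on the number of $e$-folds and its consequence for trans-Planckian censorship. Three longer derivations are in the Appendices.

## II. Basic Picture

An inflaton $\phi$ rolls slowly along a plateau. Two other fields sit on a saddle, whose tachyonic direction satisfies the refined dS conjecture. The orientation of the saddle depends on $\phi$, so it rotates during inflation and confines the two fields like an ion in a Paul trap [8].

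After 110 $e$-folds, $n$ further fields become unstable and each falls into one of two degenerate minima. Distant regions choose almost independently, and the remaining 75 $e$-folds stretch each choice far beyond our horizon. The degeneracy is lifted only when inflation ends, which gives each region its own CC and Higgs mass.

When the inflaton stops, the saddle stops rotating. Any region that becomes dominated by positive vacuum energy then rolls off it. Our Universe has not done so yet because its vacuum energy has only just started to dominate.

### A. Working Hypotheses

We adopt the two hypotheses of [6], with $M_{\rm Pl}=2.4\times10^{18}$ GeV. The first is a strict form of the distance conjecture [2],

$$\Delta\phi\le M_{\rm Pl}, \tag{1}$$

which we impose on the geodesic distance between any two points of field space. The second is the refined dS conjecture [3, 4]: at every point

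$$|\nabla V|\ge \frac{c}{M_{\rm Pl}}V\qquad\text{or}\qquad \min(\nabla_i\nabla_jV)\le-\frac{c'}{M_{\rm Pl}^2}V, \tag{2}$$

with $c,c'$ of order one. We add a third hypothesis, that inflation is not eternal [5].

We regard $V$ as the full effective potential and use the standard semiclassical treatment of inflation. We also assume prompt reheating: within about one $e$-fold of the end of slow roll, the energy is in Standard Model radiation.

## III. Slow Roll on a Rotating Saddle

### A. The Potential

Let $U$ be any smooth potential on any field space, and let $\theta$ be any smooth function on the same space. We add a unit vector $\vec u$, with $\vec u$ and $-\vec u$ identified, and kinetic term $f^2(\partial\vec u)^2/2$. The full potential is

$$V=U\left[1+\kappa\,{\rm Re}\left(e^{-i\theta}(u_1+iu_2)^2\right)\right],\qquad \kappa\ge1. \tag{3}$$

This potential satisfies Eq. (2) everywhere. Where $V\le0$ there is nothing to show, so take a point with $V>0$ and hold all fields except $\vec u$ fixed. Then $V$ is a quadratic form in $\vec u$ with eigenvalues $U$ and $(1\pm\kappa)U$. At least one eigenvalue is not positive. Call it $-\nu$ and call its unit eigenvector $\vec e$.

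Write $\vec u=\cos\alpha\,\vec u_\perp+\sin\alpha\,\vec e$, with $\vec u_\perp$ a unit vector orthogonal to $\vec e$. Varying $\alpha$ traces a geodesic of the full field space, with arclength $l=f\alpha$. Along it $V=C\cos^2\alpha-\nu$ for a constant $C$, so

$$\left|\frac{dV}{dl}\right|=\frac{2|\tan\alpha|}{f}(V+\nu),\qquad \frac{d^2V}{dl^2}=-\frac{2(1-\tan^2\alpha)}{f^2}(V+\nu). \tag{4}$$

Since $\nu\ge0$, the first inequality in Eq. (2) holds when $|\tan\alpha|\ge1/2$ and the second holds otherwise, with

$$c=\frac{M_{\rm Pl}}{f},\qquad c'=\frac{3M_{\rm Pl}^2}{2f^2}. \tag{5}$$

In particular $V$ has no dS minima, whatever $U$ is. From now on $f=M_{\rm Pl}/2$ and $\kappa=7/6$, which gives $c=2$ and $c'=6$.

### B. Stability

Define $S=f(u_1+iu_2)$. The potential is even in $S$ and equals $U$ at $S=0$. Every classical solution of the original theory is therefore an exact solution of the new one. Small displacements obey

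$$\ddot S+3H\dot S-\frac{\nabla^2S}{a^2}+\mu^2e^{i\theta}S^*=0,\qquad \mu^2=\frac{2\kappa U}{f^2}. \tag{6}$$

During inflation $\mu^2=28H^2$. If $\theta$ is constant, one component of $S$ grows as $a^4$.

Suppose instead that $\theta=\omega t$. For a homogeneous mode, the substitution $S=a^{-3/2}e^{i\omega t/2}(x+iy)$ gives a system with constant coefficients:

$$\begin{aligned}\ddot x-\omega\dot y-\left(\tfrac14\omega^2+\tfrac94H^2-\mu^2\right)x&=0,\\ \ddot y+\omega\dot x-\left(\tfrac14\omega^2+\tfrac94H^2+\mu^2\right)y&=0.\end{aligned} \tag{7}$$

Its solutions go as $e^{\gamma t}$, with

$$\gamma^2=\frac{9H^2}{4}-\frac{\omega^2}{4}\pm\sqrt{\mu^4-\frac{9H^2\omega^2}{4}}. \tag{8}$$

The field $S$ decays if $|{\rm Re}\,\gamma|<3H/2$, which is equivalent to

$${\rm Re}\,\gamma^2<\frac{9H^2}{4}-\frac{({\rm Im}\,\gamma^2)^2}{9H^2}. \tag{9}$$

If the square root in Eq. (8) is imaginary, the right side of Eq. (9) exceeds the left by $\mu^4/9H^2$. If the root is real, it is at most $\mu^2$, and Eq. (9) holds when $\mu^2<\omega^2/4$. Hence $S=0$ is a linear attractor whenever

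$$\omega>2\mu. \tag{10}$$

Modes with momentum $k$ behave in the same way. At early times the $\mu^2$ term has a finite effect, because $\int dt\,\mu^2a/k$ converges. At late times $k^2/a^2$ is an integrable perturbation of Eq. (7). Each mode is thus amplified by at most a finite factor, the same for all $k$, and then decays.

We take $\omega=50H$. In Appendix A we find that quantum fluctuations then saturate at $\langle|S|^2\rangle\lesssim H^2$.

### C. The Inflaton and the CMB

For the inflaton we use a known plateau potential [9],

$$U_I=M_*^4\frac{\phi^2}{\phi^2+w^2},\qquad w=\frac{M_{\rm Pl}}{500}. \tag{11}$$

In slow roll, the number of $e$-folds left and the velocity are

$$N(\phi)\simeq\frac{\phi^4}{8w^2M_{\rm Pl}^2},\qquad |\dot\phi|\simeq\frac{H\phi}{4N}. \tag{12}$$

We choose $\theta=-50\,\phi^4/(8w^2M_{\rm Pl}^2)$, so that $\dot\theta\simeq50H$ throughout slow roll.

With prompt reheating, today's Hubble scale leaves the horizon at $N_0\simeq59$ and the CMB pivot scale at $N\simeq54$. The measured amplitude $H^4/(4\pi^2\dot\phi^2)=2.1\times10^{-9}$ fixes $|\dot\phi|\simeq3500H^2$ at the pivot. It follows that

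$$H\simeq2.7\times10^{-7}M_{\rm Pl},\qquad M_*\simeq1.7\times10^{15}\ {\rm GeV},\qquad n_s=1-\frac{3}{2N}\simeq0.972. \tag{13}$$

This tilt lies between the Planck and ACT determinations [10], and the tensor-to-scalar ratio is $7\times10^{-6}$. We start inflation at $N=185$, where $\phi\simeq0.28M_{\rm Pl}$ and $|\dot\phi|\simeq1400H^2$.

The rotating saddle produces $S$ quanta, which react on the inflaton. Appendix A shows that they change the friction by about $10^{-4}$ and the power spectrum by about $3\times10^{-3}$. These corrections depend on the inflaton only through $\dot\phi/H^2$, which the CMB fixes. The same two fields therefore work for other slow-roll potentials.

We close with the relation to earlier work. Ref. [6] shows that a spectator with a large gradient cannot rescue slow roll, because it travels a super-Planckian distance. Our spectators use the second inequality in Eq. (2) and do not travel. Other known ways to satisfy both conjectures replace ordinary slow roll by rapid turns [11] or thermal friction [12], or obtain the perturbations from a curvaton [13]. Multiplying a potential by a function of a new field was proposed in [14] for the Higgs and quintessence, and phases driven by the inflaton appear in [15].

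Closest to this Section is the work of Numasawa and Yamazaki [16]. They stabilize axion hilltops with an oscillating coupling, compute the associated particle production, and note that this is compatible with the refined dS conjecture. In their explicit models the drive is diluted by the expansion, and stabilization lasts a logarithmic number of $e$-folds. Our drive is the slow-roll velocity, which lasts as long as inflation does.

## IV. A Landscape of Saddles

We now add $n=460$ fields $\chi_i$ of period $2\pi v$, with $v=10^{-3}M_{\rm Pl}$, and the Higgs doublet $h$. The function $U$ in Eq. (3) is

$$U=U_I+\lambda|h|^4+[1-b(\phi)]\,U_1+b(\phi)\,U_2, \tag{14}$$

where

$$U_1=M_*^2|h|^2+\frac{v^2}{2}\sum_i\left[m^2\cos^2\frac{\chi_i}{v}+d(\phi)\,(m^2+2H^2)\sin^2\frac{\chi_i}{v}\right], \tag{15}$$

$$U_2=\Lambda_0+m_0^2|h|^2+\sum_i\left[\frac{M_*^4}{2}\cos^2\frac{\chi_i}{v}+\left(\epsilon_i+g_i|h|^2\right)\sin\frac{\chi_i}{v}\right]. \tag{16}$$

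In Eq. (15), $H$ is the constant value of the Hubble rate on the plateau and $m=10H$. The functions $d$ and $b$ are smooth steps. The first drops from 1 to 0 at $N=75$, in a time shorter than $1/m$. The second rises from 0 to 1 between $|\phi|=20w$ and $10w$, during the last $e$-fold.

We put $\phi$ on a circle of length $M_{\rm Pl}$. All functions are continued smoothly for $|\phi|>0.3M_{\rm Pl}$, without increasing $|\theta'|$. We take $h$ to be a coordinate on a four-sphere of radius $M_{\rm Pl}/20$. The whole field space is then compact, with diameter

$$\left[\left(\frac{\pi f}{2}\right)^2+\left(\frac{M_{\rm Pl}}{2}\right)^2+n\pi^2v^2+\left(\frac{\pi M_{\rm Pl}}{20}\right)^2\right]^{1/2}\simeq0.95\,M_{\rm Pl}. \tag{17}$$

Eq. (1) therefore holds for every history.

At $\phi=0$, the points $\chi_i=s_i\pi v/2$ with $s_i=\pm1$ are stationary in the $\chi_i$. There $U=\Lambda_s+m_s^2|h|^2+\lambda|h|^4$, with

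$$\Lambda_s=\Lambda_0+\sum_is_i\epsilon_i,\qquad m_s^2=m_0^2+\sum_is_ig_i. \tag{18}$$

We call these $2^n$ states vacua, although they are saddles of $V$ in the $S$ directions.

The parameters $|\Lambda_0|\le M_*^4$ and $|m_0^2|\le M_*^2$ are arbitrary. To represent generic couplings, we draw $\epsilon_i/M_*^4$ and $g_i/M_*^2$ as independent Gaussians of zero mean and variance $1/n$.

We say that a vacuum is *like ours* if $m_s^2$ is within 50% of $-(88\ {\rm GeV})^2$ and its energy $\Lambda_s-m_s^4/4\lambda$ is within 50% of $\Lambda_{\rm obs}=2.5\times10^{-47}\ {\rm GeV}^4$. In units of $M_*$, this is a region of area $A\simeq8\times10^{-135}$ in the $(\Lambda_s,m_s^2)$ plane. Each vacuum lies in it with the same probability $p$, where

$$\frac{A}{2\pi e}\le p\le\frac{A}{2\pi},\qquad 2^np>10^3. \tag{19}$$

Different vacua are correlated, so a large expected number does not by itself guarantee that one exists. In Appendix B we show that

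$$P(\text{no vacuum is like ours})\le\frac{2}{2^np}+\frac6n<1.6\%. \tag{20}$$

Except with probability $4\times10^{-5}$, all $|\epsilon_i|$ are below $M_*^4/4$. A vacuum like ours is then a minimum of $U$. The wall that flips one sign has tension $\sigma=2vM_*^2$, and the thin-wall action $27\pi^2\sigma^4/[2(2|\epsilon_i|)^3]$ exceeds $6\times10^4$. A cosmological lifetime requires only about 530.

Scanning with many two-valued fields is well known [17–19]. What Eq. (14) adds is that the vacua remain exactly degenerate while they are being populated.

## V. Populating the Landscape Without Tunneling

We start from a homogeneous patch of radius $2/H$, whose inner ball of radius $1/H$ is never influenced from outside. The inflaton is on its slow-roll trajectory and $S$ is near the origin. The $\chi_i$ are in their Bunch–Davies vacuum around $\chi_i=0$.

We treat the $\chi_i$ as quantum fields on a fixed background. Together they carry a fraction $nm^2v^2/2M_*^4\simeq0.8\%$ of the energy. The step in $d$ transfers an energy density of order $nm^4/32\pi^2\sim10^4H^4$, much less than $\dot\phi^2/2\simeq4\times10^6H^4$ at that time. While $b=0$ the $n$ fields are then independent and identical, and each has an exact symmetry $\chi_i\to-\chi_i$.

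Before the step they are free fields of mass squared $2H^2$, up to a quartic coupling of order $H^2/v^2\sim10^{-7}$. We chose this mass because it makes them conformal, which simplifies Appendix C. After the step they fall towards $\pm\pi v/2$ and form domain walls.

### A. The Size of a Domain

We measure comoving lengths in units of the Hubble radius at the step, and consider a ball of radius $r_0=e^{-13}$. Today's Hubble radius is $e^{N_0-75}\simeq e^{-16}$. The ball is thus much larger than our particle horizon, and a wall that is outside it at the end of inflation cannot have affected us.

Let $q$ be the probability that a wall of a given field crosses the ball at the end of slow roll. We estimate it in the thin-wall approximation. The unstable modes grow as $a^{8.6}$, so the walls are in place within two $e$-folds. Their tension is $\sigma_1=2mv^2$ and the available energy density is $m^2v^2/2$. Their area per unit physical volume is therefore at most $m/4$, which is $2.5e^2\simeq18$ in comoving units.

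The walls are then stretched by the expansion, and their comoving area does not grow. Nucleation of new walls is suppressed by $e^{-2\pi^2\sigma_1/H^3}$ [20] and is negligible. A small ball meets a wall if its center is within $r_0$ of it, so

$$q\lesssim2\times18\,r_0<10^{-4}. \tag{21}$$

This is the only property of the nonlinear evolution that we need. An error by a factor of ten could be compensated by 2.3 more $e$-folds.

### B. The Probability of Missing a Vacuum

Let $P_i^\pm(x)$ project on states in which $\chi_i$, averaged over Hubble volumes at the end of slow roll, is near $\pm\pi v/2$ throughout the ball centered at $x$. By symmetry

$$\langle P_i^\pm(x)\rangle=\bar P\equiv\frac{1-q}{2}. \tag{22}$$

By causality, $P_i^\pm(x)$ depends only on the fields at the time of the step within a distance $1+r_0$ of $x$. We absorb the factor $1+r_0$ into the unit of length.

In Appendix C we show that two bounded observables of a free conformal field, in unit balls at distance $r\ge3$, have a vacuum correlation coefficient of at most $1.32/r^2$. Each projector has variance $\bar P(1-\bar P)$, so for $q\le1/5$

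$$\langle P_i^\pm(x)P_i^\pm(y)\rangle\le\bar P^2\left(1+\frac{2}{r^2}\right),\qquad r=|x-y|\ge3. \tag{23}$$

This holds however complicated the evolution after the step is.

Now fix a vacuum $s$, and fill the inner ball of the initial patch with a cubic lattice of spacing 3. The patch has inflated for 110 $e$-folds before the step, so the number of sites is

$$K\simeq\frac{4\pi}{81}e^{330}\simeq10^4\times2^n. \tag{24}$$

The number of sites whose ball ends up entirely in the vacuum $s$ is

$$X=\sum_x\prod_{i=1}^nP_i^{s_i}(x). \tag{25}$$

All these projectors commute, so $X$ is an ordinary random variable with mean $K\bar P^n$. Chebyshev's inequality and Eq. (23) give

$$P(X=0)\le\frac{{\rm Var}\,X}{\langle X\rangle^2}\le\frac{1}{K\bar P^n}+\frac1K\max_x\sum_{y\ne x}\left[\left(1+\frac{2}{|x-y|^2}\right)^n-1\right]. \tag{26}$$

At most $n^6$ sites lie within a distance $n^2$ of $x$, and each contributes less than $(11/9)^n$ to the sum. Every other site contributes at most $e^{2/n^3}-1\le3/n^3$. Therefore

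$$P(X=0)\le\frac{2^n}{K(1-q)^n}+\frac{n^6(11/9)^n}{K}+\frac{3}{n^3}\simeq10^{-4}. \tag{27}$$

On average, all but one in $10^4$ of the vacua are populated. Eq. (27) does not depend on $\epsilon_i$ or $g_i$, so we can combine it with Eq. (20). **With probability above 98%, the initial patch produces a region larger than our observable Universe in a vacuum like ours.**

In that region $U_1$ and $U_2$ are both negligible compared with $M_*^4$, so the step in $b$ does not obstruct the inflaton. On its first passage through $|\phi|<2w$ the inflaton loses more than 1% of $M_*^4$ to Hubble friction, and it cannot climb back to the step. The transition at $N=75$ precedes the exit of all observable modes by 16 $e$-folds. The CMB is therefore that of Section III.

The formation of domains is Kibble's mechanism [21], and transitions triggered by the inflaton go back to [22]. Refs. [6, 7] estimate the $e$-folds needed to populate a landscape from the expected number of bubbles nucleated in a dS minimum. Our argument needs no such minimum, and it bounds the probability that a given vacuum is actually reached.

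## VI. The End of Inflation

Inflation can be eternal in a dS minimum, near an unstable critical point, or on a slope where $|\dot\phi|\lesssim H^2$ [5, 23]. Section III excludes the first possibility. We now exclude the other two.

At a critical point with $V>0$, Eq. (4) requires $\alpha=0$. There is then a direction with mass squared at most $-2V/f^2=-24H^2$. Fluctuations along it have a width that grows as $a^F$, with

$$F\ge\frac{\sqrt{9+96}-3}{2}>3.6. \tag{28}$$

The probability to remain near the critical point falls as $a^{-F}$. The expected inflating volume then shrinks as $a^{3-F}$, and its time integral is finite.

On a slope with $|\dot\phi|\lesssim H^2$ the saddle hardly rotates. Indeed $|\theta'|<1/(20H)$ everywhere, with $H$ the initial Hubble rate or any smaller one, so $|\dot\theta|\ll H$. The tachyon in $S$ is then effectively static, and it ends inflation as in Eq. (28).

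The trap works only while $\phi$ rolls classically towards the end of its range. On our trajectory, the variance of the total number of $e$-folds is $\int dN\,H^4/(4\pi^2\dot\phi^2)<3\times10^{-6}$. The probability that any of the roughly $e^{560}$ Hubble patches is delayed by a full $e$-fold is below $e^{-10^5}$.

We must also check that our own region survives until today. Since $U\le3H^2M_{\rm Pl}^2$ at all times, Eq. (6) allows $S$ to grow by at most $e^{\sqrt{28}}\simeq200$ during the $e$-fold of reheating. Once the potential energy is negligible, $S$ coasts by a further factor of at most $1+\sqrt{28}$ and freezes.

At late times $a^3\propto\sinh^2(3H_\Lambda t/2)$, with $H_\Lambda^2=\Lambda_{\rm obs}/3M_{\rm Pl}^2$. The unstable component of Eq. (6) is then

$$S\propto\frac{\sinh(11H_\Lambda t/2)}{\sinh(3H_\Lambda t/2)}. \tag{29}$$

Today $H_\Lambda t\simeq0.79$, and this has grown by a factor of 7. Starting from $|S|\lesssim H$ at the end of inflation, we find $|S|/f\lesssim5\times10^{-3}$ now. Dark energy has so far been constant to about one part in $10^4$, and it will decay within a few $e$-folds. The observed acceleration thus requires no violation of Eq. (2).

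The comparison between decay and volume growth follows [5]. Its extension beyond slow roll, with threshold $M_{\rm Pl}^2V''/V=-6$, appears in [24]. Dark energy at a hilltop was discussed in this context in [25].

## VII. How Few $e$-Folds Are Enough?

### A. A Lower Bound

Consider any model that starts at time $t_1$ from a patch of radius $1/H_1$. Suppose that each comoving point has probability at most $p$ of ending up in a Universe like ours. Such Universes then occupy, on average, at most a fraction $p$ of the comoving volume.

If one exists, it occupies at least a fraction $(a_1H_1/a_0H_0)^3$, where the subscript 0 denotes today. By Markov's inequality, the probability that it exists obeys

$$P\le p\left(\frac{a_0H_0}{a_1H_1}\right)^3. \tag{30}$$

No independence between regions is assumed. For inflation at constant $H$ the ratio in parentheses is $e^{N_{\rm tot}-N_0}$, so

$$N_{\rm tot}\ge N_0+\frac13\ln\frac Pp. \tag{31}$$

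With $p$ from Eq. (19) and $P$ near one, this gives $N_{\rm tot}\gtrsim162$. Our model attains the coefficient $1/3$. Of its 23 additional $e$-folds, 16 dilute the walls and the rest make the failure probabilities small.

### B. Trans-Planckian Censorship

Ref. [6] sets aside the Trans-Planckian Censorship Conjecture [26], and our model violates it too. Eq. (30) shows that this cannot be avoided.

The conjecture requires $a_2H_2<a_1M_{\rm Pl}$ for all $t_2>t_1$. Take $t_2$ to be the time when our Universe had a temperature of 4 MeV, by which point it was dominated by radiation [27]. Then $H_2\simeq7\times10^{-24}$ GeV and $a_2H_2\simeq2\times10^8a_0H_0$, so

$$P<p\left(\frac{M_{\rm Pl}}{2\times10^8H_1}\right)^3. \tag{32}$$

Using only $H_1\ge H_2$ gives $P\lesssim5\times10^{99}\,p$. A CC scanned down from the Planck scale, with $p\sim10^{-120}$, is excluded by twenty orders of magnitude.

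Suppose further that the scanned range $M_*^4$ does not exceed the initial energy density, and that the prior is flat, $p\le\Lambda_{\rm obs}/M_*^4$. Then $H_1\ge M_*^2/\sqrt3M_{\rm Pl}$, and

$$P\lesssim\left(\frac{9\ {\rm TeV}}{M_*}\right)^{10}. \tag{33}$$

Scanning from a higher scale requires giving up one of these assumptions, for example with an initial region much larger than the horizon or with dynamics that favors a small CC.

Combining the conjecture with the size of our Universe is the method used in [28] to bound the scale of inflation. Ref. [29] studies the conjecture for the whole region grown from one Hubble patch, and its relation to eternal inflation. Ref. [7] finds a TeV limit for a different reason, specific to its crunching sector.

## VIII. Conclusion

A Multiverse that explains the CC and the weak scale can satisfy the distance and refined dS conjectures without eternal inflation. One slow-roll inflaton generates both the Multiverse and the CMB. The rotating saddle that makes this possible also removes every dS minimum and ends every phase of accelerated expansion.

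The compatibility with Eqs. (1) and (2) is exact. The probability bounds are proved for fields on a fixed background, in terms of the wall probability $q$. The value of $q$, the backreaction and the absence of eternal inflation rest on the usual semiclassical approximations.

The construction has three costs. First, it scans from the scale of inflation, about $10^{15}$ GeV, whereas the eternal Multiverse of [6] is taken to scan from $M_{\rm Pl}$. Second, our analysis needs $S$ to start nearly at rest within about $10^{-5}f$ of its symmetric point. This is a stronger initial condition than the one in [6].

Third, we have no UV completion, and no symmetry protects the flatness of the plateau or the product form of Eq. (3). Some sensitivity of the latter kind is unavoidable. In any theory with a long-lived state near zero energy, adding a constant much larger than $\Lambda_{\rm obs}$ raises $V$ without changing its derivatives, and violates Eq. (2). Like [6], we must assume that quantum gravity enforces the conjecture. Given the form of Eq. (3), no parameter in $U$ is adjusted to obtain the CC or the weak scale.

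## Appendix A: Backreaction of the Saddle

We work at leading order in $\mu^2/\omega^2\simeq0.01$ and $\mu^4/(\omega^3H)\simeq0.006$.

For long wavelengths, split $S$ into a slow part $S_0$ and a fast part $\delta S$. Eq. (6) gives $\delta S=\mu^2e^{i\omega t}S_0^*/\omega^2$. Substituting back, $S_0$ acquires a positive mass squared

$$m_{\rm eff}^2=\frac{\mu^4}{\omega^2}\simeq0.3H^2. \tag{A1}$$

Its two components reach the usual equilibrium variance, $\langle|S_0|^2\rangle\simeq3H^4/(4\pi^2m_{\rm eff}^2)\simeq0.24H^2$.

A displacement $S$ exerts on the inflaton an oscillating force of size $\mu^2|S|^2|\theta'|/2$, where $|\theta'|=\omega/|\dot\phi|$. This modulates $\theta$ by $\mu^2|S|^2/2\dot\phi^2$. The modulation is below $\mu^2/2\omega^2$ if $|S|\lesssim|\dot\phi|/\omega$. At the start of inflation this means $|S|\lesssim30H\sim10^{-5}f$, which is the initial condition quoted in the Conclusion.

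At short wavelengths the saddle creates particles. In terms of $\Psi=S/\sqrt2$, the interaction is $-\frac12\mu^2(e^{-i\theta}\Psi^2+{\rm h.c.})$. It creates two identical quanta of momentum $\omega/2$ with amplitude $\mu^2$. The rate per unit volume and the resulting occupation number are

$$\Gamma=\frac{\mu^4}{16\pi}\simeq16H^4,\qquad n_k=\frac{2\pi\mu^4}{\omega^3H}\simeq0.04. \tag{A2}$$

Since $n_k\ll1$, Bose enhancement is negligible. The quanta add $n_k\omega^2/16\pi^2\simeq0.6H^2$ to $\langle|S|^2\rangle$. Their energy is below the strong-coupling scale $4\pi/|\theta'|$, because $\omega|\theta'|<2$ along the trajectory. The power that they drain, relative to Hubble friction, is

$$\frac{\Gamma\omega}{3H\dot\phi^2}\lesssim1.4\times10^{-4}. \tag{A3}$$

By energy conservation, each pair gives the inflaton an impulse $\omega/|\dot\phi|$. The pairs therefore act as a noise source with correlator $\Gamma\theta'^2\delta^4(x-x')/a^3$. The late-time Green's function for a source acting at $z=k/aH$ is $j_1(z)/(zH)$, with $j_1$ a spherical Bessel function. The added power in $\phi$ is

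$$\delta\mathcal P_\phi=\frac{\Gamma\theta'^2}{2\pi^2}\int_0^\infty dz\,j_1^2(z)=\frac{\Gamma\theta'^2}{12\pi}. \tag{A4}$$

Dividing by the vacuum value $H^2/4\pi^2$, we find at the pivot scale

$$\frac{\delta\mathcal P}{\mathcal P}=\frac{\mu^4\omega^2}{48H^2\dot\phi^2}\simeq3\times10^{-3}. \tag{A5}$$

The third cumulant of the same noise gives, in order of magnitude, $f_{\rm NL}\sim\Gamma\omega^3/(H^3\dot\phi^2)\sim0.1$.

## Appendix B: Existence of a Vacuum Like Ours

We use the second-moment method, as in the analysis of random number partitioning [30]. Define

$$E_s=\sum_is_i\left(\frac{\epsilon_i}{M_*^4},\frac{g_i}{M_*^2}\right). \tag{B1}$$

This is a standard Gaussian vector in the plane. The vacuum $s$ is like ours if $E_s$ lies in a region of area $A$ next to the point $\tau=-(\Lambda_0/M_*^4,\,m_0^2/M_*^2)$, where $|\tau|^2\le2$. The region has diameter below $10^{-26}$, so we can treat all densities as constant on it. This gives $p=Ae^{-|\tau|^2/2}/2\pi$ and Eq. (19).

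Let $Z$ count the vacua like ours, so that $\langle Z\rangle=2^np$. Two vacua with overlap $Q=\frac1n\sum_is_is_i'$ have correlation $Q$ in each component. For $|Q|<1$, both are like ours with probability $p^2R(Q)$, where

$$R(Q)=\frac{1}{1-Q^2}\exp\frac{|\tau|^2Q}{1+Q}\le\frac{e^{|\tau|^2Q}}{1-Q^2}. \tag{B2}$$

For $s'=\pm s$ the probability is at most $p$. Denoting by a bar the average over all pairs,

$$P(Z=0)\le\frac{\langle Z^2\rangle}{\langle Z\rangle^2}-1\le\frac{2}{2^np}+\overline{R\,\mathbf 1_{|Q|<1}}-1. \tag{B3}$$

In this average $Q$ is the mean of $n$ independent signs. Hence $\overline{Q^2}=1/n$ and $\overline{e^{|\tau|^2Q}}=\cosh^n(|\tau|^2/n)\le e^{2/n}$.

For $|Q|\le1/2$ we have $R\le e^{|\tau|^2Q}+\frac{4e}{3}Q^2$. The range $1/2<|Q|<1$ has probability at most $2e^{-n/8}$, by Hoeffding's inequality. In that range $1-Q^2\ge2/n$, so $R\le e^2n/2$. Altogether

$$\overline{R\,\mathbf 1_{|Q|<1}}-1\le e^{2/n}-1+\frac{4e}{3n}+e^2ne^{-n/8}\le\frac6n \tag{B4}$$

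for $n\ge200$. This proves Eq. (20).

## Appendix C: Correlations Between Distant Regions

We adapt the analyticity argument behind the cluster theorems of Fredenhagen and of Fredenhagen and Jörß [31].

Before the step, $a\chi_i$ is a free massless field in the Minkowski vacuum of conformal time. We map it to the cylinder $\mathbb R\times S^3$, with the time of the step at $t=0$. The cylinder Hamiltonian $D$ has spectrum $0,1,2,\dots$ and a unique vacuum.

A conformal transformation of $S^3$ takes two unit balls at distance $r>2$ to antipodal caps of equal angular radius $\beta$. It preserves the inversive distance, which is $r^2/2-1$ for the balls and $2/\sin^2\beta-1$ for the caps. Thus $\sin\beta=2/r$.

Let $\mathcal A$ and $\mathcal B$ be bounded Hermitian operators in the two caps, with zero mean and unit variance. Define

$$G(z)=\begin{cases}\langle\mathcal A\,z^D\,\mathcal B\rangle,&|z|<1,\\ \langle\mathcal B\,z^{-D}\mathcal A\rangle,&|z|>1.\end{cases} \tag{C1}$$

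Each branch is analytic, continuous up to the unit circle, and bounded by one. Since the means vanish, $G(0)=G(\infty)=0$.

At $z=e^{it}$ the two branches equal $\langle\mathcal A\,\mathcal B(t)\rangle$ and $\langle\mathcal B(t)\mathcal A\rangle$. They agree for $|t|<\pi-2\beta$, where the operators are spacelike separated. So $G$ is analytic on the Riemann sphere with the remaining arc removed, and $G(1)=\langle\mathcal A\mathcal B\rangle$.

This domain is mapped onto the disc $|\xi|<1$ by

$$i\,\frac{1-z}{1+z}\tan\beta=\frac{2\xi}{1+\xi^2}. \tag{C2}$$

The point $z=1$ goes to $\xi=0$, and the zeros at $z=0,\infty$ go to $\xi_\pm=\pm i\tan(\beta/2)$. Divide $G$ by the two factors $(\xi-\xi_\pm)/(1-\xi_\pm^*\xi)$, which have unit modulus on the boundary. The maximum principle then gives

$$|\langle\mathcal A\mathcal B\rangle|\le\tan^2\frac\beta2=\frac{4}{r^2\left(1+\sqrt{1-4/r^2}\right)^2}. \tag{C3}$$

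For $r\ge3$ this is less than $1.32/r^2$, which is the bound used in Eq. (23).
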